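\documentclass[11pt,a4paper]{iopart}

\begin{document}

\title{Exact Inverse Quintessence without ghosts in a unified Dark Energy--Dark Matter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In inverse quintessence the vacuum energy starts from zero and grows to a finite value at the expense of dark matter. The two measures model in which this scenario was proposed needs a ghost field and was solved in an adiabatic approximation. We show that its regular, ever expanding flat solutions form a set of measure zero. We then construct a two measures model in which the ghost is replaced by the time component of a vector field with positive energy. Inverse quintessence now holds exactly, for every homogeneous and isotropic solution. We determine all the histories that can be obtained: they include the original adiabatic one, which is that of the Chaplygin gas. In every state of the nonlinear theory the dominant energy condition holds and the characteristics are real and causal. Dark matter has no Jeans length, and we derive its scale independent growth equation with a controlled error.
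\end{abstract}

\maketitle

\section{Introduction}

A scalar field coupled to two different volume elements can behave at the same time as dark matter (DM) and as dark energy (DE) \cite{GSY,GNP}. The action of these \emph{two measures} models is\footnote{The signature is $(-,+,+,+)$, the speed of light is one and $G$ is Newton's constant. In a Friedmann--Robertson--Walker (FRW) spacetime $a$ is the scale factor and $H=\dot a/a$. A dot is a derivative with respect to the proper time of DM; on linear perturbations it is a derivative with respect to $t$. A prime is a derivative with respect to the field $z$ defined below, which has nothing to do with the redshift.}
\begin{equation}
\fl
S=\int {\mathcal L}_1\sqrt{-g}\,d^4x+\int {\mathcal L}_2\,\Phi\,d^4x ,
\qquad
\Phi=\epsilon^{\mu\nu\rho\sigma}\epsilon_{ijkl}\,
\partial_\mu\varphi^i\partial_\nu\varphi^j\partial_\rho\varphi^k\partial_\sigma\varphi^l ,
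\label{eq:action}
\end{equation}
where the four scalars $\varphi^i$ appear only in $\Phi$. Ansoldi and Guendelman \cite{AG} coupled one more scalar to $\Phi$ and obtained an \emph{inverse quintessence} scenario, in which DE vanishes as $a\to0$ and rises to a finite value as $a\to\infty$. Their result has three limitations. The new scalar must be a ghost, the history is found by extremizing an effective potential instead of solving the field equations, and it is left open whether DM can cluster.

We address all three with the choice
\begin{equation}
{\mathcal L}_1=\frac{R}{16\pi G}-Y-\frac12 B_\mu B^\mu-\frac14F_{\mu\nu}F^{\mu\nu},
\qquad {\mathcal L}_2=Y .
\label{eq:lag}
\end{equation}
Here $B_\mu=\partial_\mu\chi-eA_\mu$ and $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$. For $e>0$ these fields describe an ordinary Proca field of mass $e$, and for $e=0$ a canonical massless scalar together with a decoupled Maxwell field. The term common to the two measures is
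\begin{equation}
\fl
Y=-\frac{W_\mu W^\mu}{2m(z)^2},
\qquad W_\mu=\partial_\mu\phi-\ell'(z)B_\mu,
\qquad m(z)=\ell(z)-z\ell'(z),
\label{eq:Y}
\end{equation}
in which $\phi$ is a scalar and $z$ is an auxiliary scalar with no kinetic term. The dimensionless function $\ell$ defines the model. We call it \emph{admissible} if it is smooth on an open interval $I\supset(0,1)$, in which $z$ takes its values, and if
\begin{equation}
\ell''<0 \quad\mbox{and}\quad m>0\quad\mbox{on }I,
\qquad \lim_{z\to1^-}\ell'(z)=0 .
\label{eq:adm}
\end{equation}

The interaction that results from (\ref{eq:Y}) is a function of $u^\mu B_\mu$, where $u^\mu$ is the DM four velocity. Couplings of this kind have been studied for scalars \cite{PSC,KT,BGJP} and for vectors \cite{DNT,PK}. In particular, Kase and Tsujikawa \cite{KT} showed in the scalar case that a Lagrangian linear in the DM number density keeps the DM sound speed equal to zero. Our contribution is to show that a concave coupling of this kind does the work of the ghost, exactly and with positive energy, and to establish the properties of the resulting cosmologies.

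\section{The ghost model and its late time behavior}
\label{sec:ghost}

Let us first recall the model of Ref.~\cite{AG}, with constant tachyon potential $V>0$, ghost $\vartheta$ and coupling $f\neq0$. Its DE density is $U=M-f\vartheta$, with $M$ constant. We write $n=K/a^3$, with $K>0$, and $s=\sqrt{1-U^2/V^2}$. In a flat universe the equations are $3H^2=8\pi G\rho$ and
\begin{equation}
\rho=-\frac{\dot U^2}{2f^2}+U+ns,
\qquad
\ddot U+3H\dot U=f^2\left(1-\frac{nU}{V^2s}\right).
\label{eq:ghost}
\end{equation}
They require $|U|<V$, and the measure $\Phi$ diverges at $|U|=V$. The history found in Ref.~\cite{AG} is the maximum of $U+ns$ at fixed $n$, with the kinetic energy neglected:
\begin{equation}
U=-p=\frac{V^2}{\sqrt{V^2+n^2}},\qquad \rho=\sqrt{V^2+n^2}.
\label{eq:AG}
\end{equation}
It satisfies $p=-V^2/\rho$, the equation of state of the Chaplygin gas \cite{KMP}.

We now ask how many exact solutions can follow (\ref{eq:AG}). Fix $K$ and an initial scale factor $a_0$, and call a solution \emph{eternal} if it has $|U|<V$ and $H>0$ for all $a\geq a_0$. Since $\rho\leq V+n$, an eternal solution lasts for an infinite time. Define
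\[
y=V-U,\qquad E=V-\rho=\frac{\dot y^2}{2f^2}+y-ns .
\]
From (\ref{eq:ghost}) and $s^2=y(V+U)/V^2\leq 2y/V$ we get
\begin{equation}
\frac{d(a^6E)}{d\ln a}=3a^6(2y-ns)\geq-\frac{3K^2}{4V}.
\label{eq:mono}
\end{equation}

Next we bound the time for which $E$ can remain non negative. In terms of $r=\sqrt y$ the equation of motion can be written in two ways,
\[
2r(\ddot r+3H\dot r)
=-f^2\left(1-\frac{nU}{V^2s}\right)-2\dot r^2
=-f^2\left(\frac Ey+\frac{n}{Vs}\right).
\]
If $E\geq0$, the average of the last two expressions is at most $-f^2/2$. As $0<r<\sqrt{2V}$ and $\rho\leq V$, we then have
\[
\frac{d(a^3\dot r)}{dt}\leq-\kappa a^3,\qquad \kappa=\frac{f^2}{4\sqrt{2V}},
\qquad H\leq H_V\equiv\sqrt{\frac{8\pi GV}{3}} .
\]
Consider a time interval on which $E\geq0$, with midpoint $t_*$. If $\dot r(t_*)\geq0$, then $\dot r\geq\kappa(t_*-t)$ on its first half. If $\dot r(t_*)<0$, then $\dot r\leq-\kappa\{1-\exp[-3H_V(t-t_*)]\}/(3H_V)$ on its second half. Because $r$ is bounded, in both cases the length of the interval is less than a constant $\tau$ that depends only on $f$, $V$ and $G$.

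On an eternal solution, therefore, any instant with $E>0$ is followed within a time $\tau$ by one with $E=0$, and meanwhile $\ln a$ grows by at most $H_V\tau$. Equation (\ref{eq:mono}) gives $E\leq 3H_V\tau n^2/(4V)$ at all times. On the other hand
\[
\frac{\dot y^2}{2f^2}+\left(\sqrt y-\frac{n}{\sqrt{2V}}\right)^2\leq E+\frac{n^2}{2V}.
\]
Thus $y=O(a^{-6})$ and $\varpi\equiv a^3\dot y=O(1)$, with the same constants for all eternal solutions. At scale factor $a$ these solutions lie in a region of the $(y,\varpi)$ plane whose area is $O(a^{-6})$.

With $\ln a$ as time, however, (\ref{eq:ghost}) is a Hamiltonian system for the pair $(y,\varpi)$, with Hamiltonian $-3f^2a^3H(y,\varpi,a)/(4\pi G)$. Its flow preserves area. Letting $a\to\infty$ we conclude that \emph{the initial data of the eternal solutions have zero Lebesgue measure}. Almost every solution runs into $|U|=V$ or $H=0$ at a finite scale factor. The smallness of the kinetic energy along (\ref{eq:AG}) is thus not enough to make that history an attractor.

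\section{Unified DE and DM with positive energy}

We turn to the model (\ref{eq:action})--(\ref{eq:adm}). For $\Phi\neq0$ the variation of the $\varphi^i$ gives $\partial_\mu Y=0$, as in all two measures theories, so that
\[
Y=V=\mathrm{const.}
\]
The scale $V$ is now a constant of integration. Throughout the paper we work on the branch $V>0$, $\Phi>\sqrt{-g}$, and we define
\begin{equation}
b=\sqrt{2V},\qquad u_\mu=-\frac{W_\mu}{b\,m},\qquad
n=\frac{b^2}{m}\left(\frac{\Phi}{\sqrt{-g}}-1\right)>0 .
\label{eq:un}
\end{equation}
The vector $u^\mu$ is unit and timelike. We can take it future directed, since the action is even in $(\phi,\chi,A_\mu)$.

Using $m'=-z\ell''$, the variations of $z$ and $\phi$ give
\begin{equation}
u^\mu B_\mu=bz,\qquad \nabla_\mu(nu^\mu)=0 .
\label{eq:zphi}
\end{equation}
The second equation shows that the condition $n>0$ is preserved along the flow. The variations of $A_\mu$ and $\chi$ give
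\begin{equation}
\nabla_\mu F^{\mu\nu}=ej^\nu,\qquad\nabla_\mu j^\mu=0,\qquad
j^\mu=-B^\mu-\frac{n\ell'}{b}u^\mu .
\label{eq:maxwell}
\end{equation}
Since $\Phi$ does not depend on the metric, the source of Einstein's equations is
\begin{equation}
\fl
T_{\mu\nu}=\rho_c u_\mu u_\nu+B_\mu B_\nu+T^{F}_{\mu\nu}-Ug_{\mu\nu},
\qquad \rho_c=nm,\qquad U=V+\frac12B_\mu B^\mu ,
\label{eq:T}
\end{equation}
where $T^F_{\mu\nu}$ is the Maxwell stress tensor. As in Ref.~\cite{AG}, we identify DE with the vacuum energy $U$, which in cosmology is minus the pressure.

The tensor (\ref{eq:T}) is the sum of $\rho_cu_\mu u_\nu$, $B_\mu B_\nu-\frac12g_{\mu\nu}B_\lambda B^\lambda$, $T^F_{\mu\nu}$ and $-Vg_{\mu\nu}$, and each of these obeys the dominant energy condition. Hence \emph{the dominant energy condition holds in every state, and every observer measures an energy density not smaller than $V$}. The matter action contains no derivatives of the metric, so this energy density is also the matter term in the Hamiltonian constraint. There is no ghost, on any background.

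To study causality we choose units in which $b=1$, by rescaling $\phi$, $\chi$, $A_\mu$ and $G$. Then (\ref{eq:un}) reads $mu_\mu=-\partial_\mu\phi+\ell'B_\mu$. We take the curl of this relation and contract it with $u^\nu$. The terms in $\partial_\mu z$ cancel, because $m'=-z\ell''$ and $u^\nu B_\nu=z$, and we are left with
\begin{equation}
m\,u^\nu\nabla_\nu u_\mu=\ell''\dot z\,B^\perp_\mu+e\ell'F_{\mu\nu}u^\nu,
\qquad B^\perp_\mu=B_\mu+zu_\mu .
\label{eq:euler}
\end{equation}
No pressure gradient acts on DM. Inserting (\ref{eq:euler}) in the derivative of $z=u^\nu B_\nu$ along the flow, we find
\begin{equation}
\dot z=\frac{m\,u^\mu u^\nu\nabla_\mu B_\nu+e\ell'B^\mu F_{\mu\nu}u^\nu}{m+|\ell''|\,|B^\perp|^2}.
\label{eq:zdot}
\end{equation}
The conservation of $j^\mu$, that is $\nabla_\mu B^\mu+n\ell''\dot z=0$, then becomes
\begin{equation}
\fl
(g^{\mu\nu}-\alpha u^\mu u^\nu)\nabla_\mu B_\nu=\frac{\alpha e\ell'}{m}B^\mu F_{\mu\nu}u^\nu,
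\qquad
\alpha=\frac{nm|\ell''|}{m+|\ell''|\,|B^\perp|^2}>0 .
\label{eq:wave}
\end{equation}

Take harmonic coordinates and the Lorenz gauge, and reduce the system to first order by treating the first derivatives of $g_{\mu\nu}$, $A_\mu$ and $\chi$ as unknowns. The principal part is block triangular. Indeed, the Einstein and Maxwell equations have undifferentiated sources, (\ref{eq:wave}) contains no derivatives of $u_\mu$ or $n$, and (\ref{eq:euler}) with (\ref{eq:zdot}) contains no derivatives of $n$. The characteristic covectors $k_\mu$ can be read from the diagonal blocks:
\[
g^{\mu\nu}k_\mu k_\nu=0,\qquad (g^{\mu\nu}-\alpha u^\mu u^\nu)k_\mu k_\nu=0,\qquad u^\mu k_\mu=0 .
\]
Therefore \emph{in every state the propagation speeds in the DM frame are $1$, $(1+\alpha)^{-1/2}$ and $0$}. They are real and not larger than one for any relative velocity of the two components, and also when $B_\mu$ is spacelike.

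\section{Gauss's law and exact inverse quintessence}

We restore $V$ and consider a homogeneous and isotropic solution, with any spatial curvature and with or without other minimally coupled matter. Then $n=K/a^3$ and $B_\mu dx^\mu=bz(t)\,dt$. For $e>0$ this implies $F_{\mu\nu}=0$, and Gauss's law in (\ref{eq:maxwell}) reduces to $j^0=0$:
\begin{equation}
2Vz=n\,\ell'(z).
\label{eq:gauss}
\end{equation}
For $e=0$ the same equation describes the solutions with zero $\chi$ charge, and we restrict ourselves to these in that case. From (\ref{eq:T}) and (\ref{eq:gauss}),
\begin{equation}
U=-p=V(1-z^2),\qquad \rho=U+n\,\ell(z).
\label{eq:rho}
\end{equation}
These expressions satisfy $d\rho/dn=\ell=(\rho+p)/n$, which is energy conservation. The remaining equations are solved by $\dot\phi=b\ell$, by (\ref{eq:un}) for $\Phi$ and by the Friedmann equation for $a(t)$.

Equation (\ref{eq:gauss}) says that $V(1-z^2)+n\ell(z)$ is at its maximum with respect to $z$, just as in section~\ref{sec:ghost}. There the variable to be extremized was a field, and it could oscillate about a maximum only if its kinetic energy was negative. Here it is the gauge invariant velocity $\dot\chi-eA_0$. A concave function of a velocity, subtracted from the Lagrangian, is a kinetic term of the healthy sign.

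The function $2Vz-n\ell'(z)$ is strictly increasing on $I$, negative for small positive $z$ and positive near $z=1$. It has a unique zero, which lies in $(0,1)$. Differentiation gives
\begin{equation}
c^2\equiv\frac{d\ln z}{d\ln n}=\left(1+\frac{n|\ell''|}{2V}\right)^{-1},
\qquad a\frac{dU}{da}=6c^2(V-U),
\label{eq:c}
\end{equation}
and $c$ is the speed $(1+\alpha)^{-1/2}$ evaluated on the background. Since $\ell'$ is positive and decreasing on $(0,1)$, (\ref{eq:gauss}) forces $z\to1$ as $n\to\infty$ and $z\to0$ as $n\to0$. We have obtained the main result: \emph{for every admissible $\ell$ and every $e>0$, all FRW solutions are given exactly by (\ref{eq:gauss}) and (\ref{eq:rho}), and their vacuum energy is a strictly increasing function of $a$, with limits $0$ as $a\to0$ and $V$ as $a\to\infty$}. No initial condition has to be adjusted, because $V$ and $K$ only set the scales of density and of $a$.

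The growth of DE is not an artifact of calling $-p$ the DE density. An observer who assumes that DM is conserved, and normalizes it at early times, infers the DE density $\rho-n\ell(1)$. Its derivative with respect to $n$ is $\ell(z)-\ell(1)<0$. Moreover $0\leq n[\ell(1)-\ell(z)]\leq2Vz(1-z)$, by concavity and (\ref{eq:gauss}). So this density also rises from $0$ to $V$, which is an instance of the apparent phantom behavior of Ref.~\cite{DCK}.

As a first example take
\begin{equation}
\fl
\ell=z\sqrt{2-z^2},\qquad m=\frac{z^3}{\sqrt{2-z^2}},\qquad
\ell''=-\frac{2z(3-z^2)}{(2-z^2)^{3/2}},\qquad I=(0,\sqrt2).
\label{eq:ex1}
\end{equation}
This function is admissible and equals $\sqrt{1-U^2/V^2}$. The quantity to be maximized is then $U+ns$, so that \emph{the adiabatic history (\ref{eq:AG}) is the exact and general FRW solution of the model (\ref{eq:ex1})}. A second example, for $0<\lambda<1$, is
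\begin{equation}
\fl
\ell=1-\lambda(1-z)^2,\qquad z=\frac{\lambda n}{V+\lambda n},\qquad
\rho=n+\frac{V^2}{V+\lambda n}.
\label{eq:ex2}
\end{equation}
Here $m=1-\lambda+\lambda z^2$, and $I$ is the whole real line. The results of the previous section then hold for all values of $u_\mu$ and $B_\mu$.

We can also determine all the histories that occur. Let $\rho(a)$ and $U(a)=-p(a)$ be smooth and obey energy conservation, with $\rho+p>0$, $U(0^+)=0$ and $U(\infty)=V$. \emph{This history is produced by an admissible $\ell$ if and only if}
\begin{equation}
0<a\frac{dU}{da}<6(V-U)\qquad\mbox{\emph{for all} }a .
\label{eq:iff}
\end{equation}
Necessity follows from (\ref{eq:c}), since $0<c^2<1$. For sufficiency choose $K>0$ and define $\ell$ on $I=(0,1)$ parametrically by
\[
z=\sqrt{1-U/V},\qquad \ell=a^3(\rho+p)/K .
\]
The first inequality in (\ref{eq:iff}) makes $z$ a good parameter, decreasing in $a$. Energy conservation, $d[a^3(\rho+p)]=-a^3dU$, gives $\ell'=2Vza^3/K$. This is (\ref{eq:gauss}), and it shows that $\ell'\to0$ as $z\to1$. The second inequality says that $d(a^6z^2)/da>0$, so that $\ell''<0$. Finally, $m(z)$ is the value at the origin of the tangent to $\ell$ at $z$, and strict concavity gives $m>\ell(0^+)\geq0$.

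The part of the energy density that is cold is, from (\ref{eq:gauss}) and (\ref{eq:rho}),
\begin{equation}
\rho_c=\rho-p-2V .
\label{eq:rhoc}
\end{equation}
Thus $\rho_c/\rho\to1$ at early times. The value (\ref{eq:rhoc}) is the largest possible in the following sense. Let any model with the same $\rho$ and $p$ consist of dust and of a comoving medium, of density $\rho_s$, that carries the pressure. Assume that this medium, left to expand by itself, would dilute to the vacuum $\rho_s=-p=V$ with $dp/d\rho_s\leq1$. Then $\rho_s-p$ cannot increase during the expansion, so $\rho_s-p\geq2V$ and the dust density is at most $\rho-p-2V$.

\section{Linear perturbations and the clustering of DM}

We now perturb a flat, expanding universe that contains only the dark sector. Again $b=1$, and we use the background quantities
\[
h=\rho+p=\rho_c+z^2,\qquad \gamma=\frac{z}{\rho_c}=\frac{\ell'}{m},\qquad \eta=3H(1-c^2),
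\]
which satisfy $\dot H=-4\pi Gh$, $\dot z=-3Hc^2z$, $\ell''\dot z=\eta\ell'$ and $\dot m/m=-\gamma\eta z$.

There is no anisotropic stress at first order, so tensor modes propagate as in general relativity. For transverse vector modes (\ref{eq:un}) gives $u_i=\gamma B_i$, and the momentum density $\rho_cu_i-zB_i$ vanishes. With $q=k/a$, where $k>0$ is the comoving wave number, (\ref{eq:maxwell}) becomes
\[
\ddot B_i+H\dot B_i+\left(q^2+e^2h/\rho_c\right)B_i=0 .
\]
These modes have neither a gradient nor a tachyonic instability.

For scalar modes we write $ds^2=-(1+2\Psi)dt^2+a^2(1-2\Psi)d\mathbf{x}^2$, $u_i=\partial_iv$ and $B_i=\partial_i\xi$, so that $\delta z=\delta B_0-z\Psi$. The perturbations in the DM frame are
\[
\Delta=\frac{\delta n}{n}-3Hv,\qquad \zeta=\delta z+\dot zv,\qquad \sigma=\xi+zv .
\]
The current has components $j_i=-\partial_i\sigma$ and
\begin{equation}
j^0=\frac{\zeta}{c^2}-z\Delta\equiv q^2P ,
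\label{eq:P}
\end{equation}
and Gauss's law gives $\dot\xi-\delta B_0=e^2P$. The last relation is also true for $e=0$, when $B_\mu$ is a gradient. The continuity equation and (\ref{eq:euler}) give
\[
\frac{d}{dt}\frac{\delta n}{n}=3\dot\Psi+q^2v,\qquad
\dot v+\Psi={\mathcal F}\equiv\gamma(\eta\sigma+e^2P),
\]
while the Einstein constraints are
\begin{equation}
\fl
\dot\Psi+H\Psi=-4\pi G(hv-z\sigma),\qquad
-q^2\Psi=4\pi G\left(\rho_c\Delta+\frac{z\zeta}{c^2}+3Hz\sigma\right).
\label{eq:einstein}
\end{equation}
Combining these relations with the conservation of $j^\mu$ we obtain
\begin{eqnarray}
\dot\Delta=q^2v+12\pi Gz\sigma-3H{\mathcal F},\qquad & \dot v={\mathcal F}-\Psi,\nonumber\\
\dot\sigma=\zeta+e^2P+z{\mathcal F}, & \dot P=-HP-\sigma .
\label{eq:sys}
\end{eqnarray}
Here $\zeta$ is given by (\ref{eq:P}) and $\Psi$ by the second constraint in (\ref{eq:einstein}). The system is closed and exact at linear order. Its initial data are free, since the first constraint follows from the derivative of the second.

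The short wavelength behavior of (\ref{eq:sys}) is worked out in the appendix. On any compact time interval the amplification of perturbations is bounded uniformly in $k\geq1$, in the norm defined there. Moreover, for data of unit norm, $\Delta=D+O(1/k)$, where
\begin{equation}
\ddot D+(2H-\gamma\eta z)\dot D=\left[4\pi G\rho_c+\gamma z(\eta^2-e^2)\right]D .
\label{eq:growth}
\end{equation}
The wave number does not appear: \emph{DM has no Jeans length, even when the background is exactly that of the Chaplygin gas}. Besides gravity, DM feels an attraction mediated by $\chi$ and a Coulomb repulsion mediated by $A_\mu$.

At early times $\gamma z=O(V/\rho)$, and (\ref{eq:growth}) tends to the equation of standard cold DM. Its left hand side equals $(a^2m)^{-1}d(a^2m\dot D)/dt$. A mode with $D>0$ and $\dot D\geq0$ therefore keeps growing as long as the square bracket is positive. This is the case whenever $e\leq\eta$, and hence at all times if $e=0$.

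For the model (\ref{eq:ex1}) we can say more. With $x=U/V$ one has
\[
\fl
c^2=\frac{x(1+x)}2,\qquad \frac h\rho=1-x^2,\qquad\frac{\rho_c}{\rho}=(1-x)^2,\qquad
\frac{\gamma\eta z}{H}=3x(2+x).
\]
When the growth rate $\beta=d\ln D/d\ln a$ equals one, (\ref{eq:growth}) gives
\[
\frac{d\beta}{d\ln a}=3x(1+x)+\frac{\gamma z(\eta^2-e^2)}{H^2}.
\]
This is positive for $e\leq\eta$. A mode that starts with $\beta\geq1$ then continues to grow at least as fast as $a$.

Finally, let us fix $k$ and let $t\to\infty$. Assume that $\ell$ is twice continuously differentiable up to $z=0$ and that $\ell(0)>0$, so that DM keeps a finite mass. Then $z$, $\rho_c$, $\eta$, $H-H_V$ and $\gamma-\gamma_0$ are $O(a^{-3})$, where $\gamma_0=\ell'(0)/\ell(0)$. Up to terms with coefficients $O(1/a)$, the system (\ref{eq:sys}) becomes
\[
\fl
\dot\Delta=-3H_V\gamma_0e^2P,\qquad \dot v=\gamma_0e^2P,\qquad \dot\sigma=e^2P,\qquad \dot P=-H_VP-\sigma .
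\]
All solutions of this limiting system are bounded, since $\ddot P+H_V\dot P+e^2P=0$ and since $v-\gamma_0\sigma$ and $\Delta+3H_V\gamma_0\sigma$ are constant. As $1/a$ is integrable in time, variation of constants and Gronwall's inequality show that all solutions of (\ref{eq:sys}) are bounded too. Hence \emph{each scalar mode is stable in the de Sitter future}: $\Delta$ stays bounded, while $\Psi$ and the peculiar velocity $qv$ are $O(1/a)$.

This last result covers (\ref{eq:ex2}). It also covers $\ell=1-\lambda+\lambda z\sqrt{2-z^2}$ with $0<\lambda<1$, whose vacuum energy is exactly that in (\ref{eq:AG}) with $K$ replaced by $\lambda K$. It does not cover the endpoint $\lambda=1$, where the DM mass tends to zero.

\section{Discussion and conclusions}

We have shown that inverse quintessence, which the ghost model realizes at most on a set of measure zero, is the general FRW solution of a two measures model with positive energy and causal characteristics. The histories that can be obtained are exactly those satisfying (\ref{eq:iff}), and in all of them DM is free of a Jeans length.

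Let us compare this with other ways of obtaining such histories. The Chaplygin gas has the background (\ref{eq:AG}) and no ghost, but its sound speed acts on the whole fluid and destroys small scale power \cite{STZW}. Elastic unified media have recently been proposed to avoid this problem \cite{solid}. For an isotropic solid, however, the longitudinal and transverse speeds obey $c_L^2=dp/d\rho+\frac43c_T^2$ \cite{BS}. A growing vacuum energy means $dp/d\rho>0$, so rigidity cannot remove the Jeans length in our case.

A zero sound speed is obtained if DM is geodesic and interacts with the vacuum \cite{WDW,WWX}. Actions with this property are given in Refs.~\cite{LSV,silent}, where $U$ is a prescribed function of a clock field. There the history (\ref{eq:AG}) is a special trajectory, and an arbitrarily small change of the data leads to negative energy. To see this, let $\bar H$ and $\bar a$ follow (\ref{eq:AG}) in a flat universe, and take a second solution with the same clock and slightly less dust. Both obey $\dot H=-\frac32H^2+4\pi GU(t)$, so
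\[
\frac{d}{dt}\ln(\bar H-H)=-\frac32(\bar H+H)\geq-3\bar H ,
\]
and $\bar H-H$ decays no faster than $\bar a^{-3}$. While the second dust density is non negative we have $H>0$, so it lies below the first by at least $3H_V(\bar H-H)/(8\pi G)$. But the first is $O(\bar a^{-6})$, and the second must turn negative in a finite time. In our model $\rho_c=nm$ is positive in every state.

A prescribed background can also be reproduced by a quintessence field that controls the DM mass \cite{LNR}. The field then obeys a second order equation, and the prescribed history is again a particular solution. An algebraic equation for the time component of a vector, and a DE density that grows towards a de Sitter value, are known in generalized Proca theories \cite{GP,NKT}. In those theories DM is a separate ingredient and the absence of ghosts is established on the cosmological background, whereas (\ref{eq:T}) and (\ref{eq:wave}) hold in all states. Our solutions are consistent with the obstruction of Ref.~\cite{BGJP} for shift symmetric dark sectors, which excludes slow roll but allows an approach to de Sitter space.

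The analysis has some limits. The vanishing of $U$ at early times rests on one condition on the Lagrangian, namely that $\ell$ is maximal at $z=1$; a maximum at $z_*>0$ would give the initial value $V(1-z_*^2)$. We have not proved nonlinear well posedness or nonlinear stability, and we have not treated caustics or quantum corrections. Nor do we claim agreement with data: in particular, the growth found for (\ref{eq:ex1}) is faster than in $\Lambda$CDM. The family (\ref{eq:ex2}) approaches $\Lambda$CDM at fixed $n$ only for $\lambda n\ll V$, and a comparison with observations will require adding baryons and radiation to (\ref{eq:sys}).

\appendix

\section{The short wavelength limit}

Here we derive (\ref{eq:growth}) from (\ref{eq:sys}). For scalar couplings, equations of this type are obtained in Ref.~\cite{KT} within the quasi static approximation. We do not assume that approximation.

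Fix an interval $[t_1,t_2]$ on which $0<a<\infty$, let $k\geq1$ and set $Q=q^2P$, so that $\dot Q=-3HQ-q^2\sigma$. Define slow and fast variables, and their norm, by
\[
\fl
\mathbf{s}=(\Delta,\Theta),\qquad \Theta=q^2v+\gamma\eta Q,\qquad
\mathbf{w}=(q\sigma,\zeta/c),\qquad N^2=|\mathbf{s}|^2+|\mathbf{w}|^2 .
\]
Then $Q=w_2/c-z\Delta$, while $\sigma$, $P$ and $qP$ are $O(N/k)$. All implied constants depend on the background, on $e$ and on the interval, but not on $k$ or on the solution. The variable $\Theta$ is chosen so that $q^2\sigma$ cancels in its derivative, and (\ref{eq:sys}) gives
\begin{eqnarray}
\fl \dot\Delta=\Theta-\gamma\eta Q+O(N/k),\nonumber\\
\fl \dot\Theta=-2H(\Theta-\gamma\eta Q)+4\pi G\left(\rho_c\Delta+\frac{zw_2}{c}\right)
+\left[\gamma e^2+\frac{d(\gamma\eta)}{dt}-3H\gamma\eta\right]Q+O(N/k),\nonumber\\
\fl \dot w_1=cq\,w_2+(\gamma\eta z-H)w_1+O(N/k),\nonumber\\
\fl \dot w_2=-cq\,w_1+\frac{\dot c}{c}w_2+c\,(\dot z\Delta+z\dot\Delta-3HQ).\nonumber
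\end{eqnarray}
These equations have the form
\begin{equation}
\fl
\dot{\mathbf{s}}=M_1\mathbf{s}+M_2\mathbf{w}+O(N/k),\qquad
\dot{\mathbf{w}}=cqJ\mathbf{w}+M_3\mathbf{s}+M_4\mathbf{w}+O(N/k),
\label{eq:fastslow}
\end{equation}
where the $M_i(t)$ are smooth matrices independent of $k$, and $J(w_1,w_2)=(w_2,-w_1)$.

The only term that grows with $k$ is antisymmetric, so it drops out of $dN^2/dt$. Gronwall's inequality gives $N(t)\leq C N(t_1)$, with $C$ independent of $k$. This is the uniform bound quoted in the text.

Now take $N(t_1)=1$ and put $\tilde{\mathbf{s}}=\mathbf{s}+M_2J\mathbf{w}/(cq)$. Since $J^2=-1$, (\ref{eq:fastslow}) gives $d\tilde{\mathbf{s}}/dt=M_1\tilde{\mathbf{s}}+O(1/k)$. By Gronwall's inequality again, $\mathbf{s}$ differs by $O(1/k)$ from the solution $(D,\Theta_0)$ of $\dot{\mathbf{s}}=M_1\mathbf{s}$ with the same initial data.

This limiting system is obtained by setting $\mathbf{w}=0$, and so $Q=-zD$:
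\begin{eqnarray}
\dot D=\Theta_0+\gamma\eta zD,\nonumber\\
\dot\Theta_0=-2H\dot D+4\pi G\rho_cD-z\left[\gamma e^2+\frac{d(\gamma\eta)}{dt}-3H\gamma\eta\right]D .\nonumber
\end{eqnarray}
Differentiating the first equation, substituting the second and using $\dot z+3Hz=\eta z$, we obtain (\ref{eq:growth}).

\end{document}
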